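\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\title{Cusps, horospheres and Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved that the Eisenstein series of a full rank cusp of a Kleinian group $\Ga<\Isom^+(\Hy^{n+1})$ defines a class in $H^n(\Ga,V)$ with prescribed restriction to that cusp and zero restriction to the others. We give a short proof, in which Stokes' theorem on a Euclidean ball replaces the intertwining operators. It treats trivial and adjoint coefficients together, and applies without change to every irreducible finite dimensional representation.
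\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Isom^+(\Hy^{n+1})$, where $n\geq 1$. A Kleinian group is a discrete subgroup $\Ga<G$, and its cusps are indexed by the conjugacy classes of its maximal parabolic subgroups. Sullivan \cite{Su} proved that a finitely generated Kleinian group acting on $\Hy^3$ has finitely many cusps, by attaching independent cohomology classes to them. Finiteness is false in higher dimensions, as shown by Kapovich \cite{Ka} and, for cusps of full rank, by Italiano, Martelli and Migliorini \cite{IMM}. One can still ask for natural cohomology classes that tell the cusps apart.

For lattices, such classes come from Harder's method of Eisenstein series \cite{Ha}; see \cite{Pf} for an account in the setting of hyperbolic manifolds. Liu and Wang \cite{LW} carried the construction over to full rank cusps of arbitrary torsion free Kleinian groups. Theirs is the only proof we know in this generality. It rewrites differential forms as functions on $G$ and describes the cohomology of a cusp by van Est's theorem. It then computes the constant terms of the series through the Bruhat decomposition, following Harish-Chandra \cite{HC}, and shows weight by weight that the resulting intertwining term is exact on a horosphere.

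This note proves the same theorems by a direct geometric argument. Put the cusp at $\infty$ in the upper half space. The Eisenstein series of a class $\alpha$ of the cusp is a sum
\[
E(\alpha)=\sum_{\ga\in\Ga_\infty\backslash\Ga}\ga^*\phi,\qquad \phi=f(x)\,dx_1\wedge\dots\wedge dx_n,
\]
where $f$ is a vector-valued polynomial determined by $\alpha$. The form $\phi$ is smooth and closed on all of $\R^{n+1}$. \emph{A horosphere not centered at $\infty$ is a Euclidean sphere minus a point, so the integral of $\phi$ over it is zero.} Apart from the contribution of $\phi$ to its own cusp, the periods of $E(\alpha)$ on the cusps are sums of such integrals. By Poincar\'e duality, these periods determine the restrictions of $[E(\alpha)]$.

Below, a \emph{parabolic subgroup} is always a maximal one, that is, the stabilizer in $\Ga$ of a parabolic fixed point. The critical exponent $\delta(\Ga)$ is the abscissa of convergence of the Poincar\'e series
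\[
P(s)=\sum_{\ga\in\Ga}e^{-s\,d(o,\ga o)},\qquad o\in \Hy^{n+1},
\]
and $\Ga$ is of convergence type when $P(\delta(\Ga))<\infty$. The first statement concerns trivial coefficients.

\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{thm:trivial}
Let $\Ga<G$ be discrete and torsion free, and suppose that $\delta(\Ga)<n$ or that $\Ga$ is of convergence type. Let $\Ga_\xi<\Ga$ be a parabolic subgroup of rank $n$, and let $\alpha\in H^n(\Ga_\xi,\R)$. Then the Eisenstein series $E(\alpha)$ converges to a closed and coclosed, hence harmonic, form on $\Ga\backslash\Hy^{n+1}$. Its class in $H^n(\Ga,\R)$ restricts
\begin{enumerate}
\item to $\alpha$ on $\Ga_\xi$;
\item to $0$ on every parabolic subgroup not conjugate to $\Ga_\xi$ in $\Ga$.
\end{enumerate}
\end{theorem}

With nontrivial coefficients no growth condition is needed. For the adjoint representation the next statement is \cite[Theorem 1.2]{LW}. The general case, anticipated in \cite[Section 7]{LW}, takes no extra work here.

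\begin{theorem}\label{thm:twisted}
Let $\Ga<G$ be discrete and torsion free, and let $V$ be the adjoint representation, or any other nontrivial irreducible finite dimensional real representation of $G$. Let $\Ga_\xi<\Ga$ be a parabolic subgroup of rank $n$, and let $\alpha\in H^n(\Ga_\xi,V)$. Then the Eisenstein series $E(\alpha)$ converges to a closed form, whose class in $H^n(\Ga,V)$ restricts
\begin{enumerate}
\item to $\alpha$ on $\Ga_\xi$, so that $H^n(\Ga,V)\to H^n(\Ga_\xi,V)$ is onto;
\item to $0$ on every parabolic subgroup not conjugate to $\Ga_\xi$ in $\Ga$.
\end{enumerate}
\end{theorem}

A full rank cusp is \emph{toric} if its group is isomorphic to $\mathbb Z^n$.

\begin{corollary}[{\cite[Corollary 1.3]{LW}}]\label{cor:count}
A torsion free discrete group $\Ga<G$ has at most $\frac1n\dim H^n(\Ga,\Ad)$ full rank toric cusps.
\end{corollary}

\begin{remark}
The series is exactly that of \cite{LW}, and the idea of proving its convergence by comparison with $P(s)$ is also taken from there. Unfolding a sum over cosets is classical, and is the first step of their constant term computation. What differs is the use of periods and of Stokes' theorem in place of the rest of that computation and its analysis. A classical model for this step is the identity $\int_\R(x+i)^{-k}dx=0$ for integers $k\geq2$, which gives the constant terms of holomorphic Eisenstein series. No result of \cite{LW} is assumed below.
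\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:pre} fixes notation and states the textbook facts we use. Section \ref{sec:forms} represents each class of a cusp by an explicit form, and Section \ref{sec:series} sums its translates. Section \ref{sec:periods} computes the periods of the sum and proves the three statements above. Section \ref{sec:further} comments on the scope of the argument.

\section{Preliminaries}\label{sec:pre}

Throughout, $\Ga<G$ is discrete and torsion free, and $V$ is an irreducible finite dimensional real representation of $G$, possibly trivial. The adjoint representation is irreducible because $\g=\mathfrak{so}(n+1,1)$ is simple.

\subsection{The upper half space}
Write $\Hy^{n+1}=\{(x,y):x\in\R^n,\ y>0\}$, let $o=(0,1)$, and let $K<G$ be the stabilizer of $o$, a compact group. For $b\in\R^n$, $t>0$ and $m\in\SO(n)$ we have the isometries
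\[
u_b(x,y)=(x+b,y),\qquad a_t(x,y)=(tx,ty),\qquad m(x,y)=(mx,y).
\]
Fix $\varepsilon>0$ such that distinct points of $\Ga o$ are at distance at least $\varepsilon$. Comparing volumes, at most a constant times $e^{nR}$ of them lie within distance $R$ of $o$. Hence $P(s)<\infty$ for all $s>n$.

We use the standard description of a parabolic subgroup $\Ga_\eta$ \cite[Sections 5.4, 5.5 and 7.5]{Ra}. Once its fixed point $\eta$ is moved to $\infty$, its elements have the form $u_bm$, and it acts freely and properly on $\R^n$. It has rank $n$, or \emph{full rank}, exactly when this action is cocompact. In that case, by Bieberbach's theorem, its translations form a lattice in $\R^n$ and its rotational parts $m$ form a finite group.

\subsection{Forms and periods}
For $g\in G$ and a $V$-valued form $\omega$ on $\Hy^{n+1}$, let $g^*\omega$ be the usual pullback followed by the action of $g^{-1}$ on $V$. This operation commutes with $d$, and $(gh)^*=h^*g^*$. By de Rham's theorem, the $\Ga$-invariant forms compute $H^*(\Ga,V)$. Restriction to a parabolic subgroup $\Ga_\eta$ is given by restricting forms to a horosphere $\HH$ centered at $\eta$.

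Poincar\'e duality with local coefficients says that, on the connected oriented $n$-manifold $T=\Ga_\eta\backslash\HH$, integration identifies $H^n(T,V)$ with the dual of $H^0_c(T,V^*)$. If $\Ga_\eta$ has rank less than $n$, then $T$ is not compact, so $H^n(\Ga_\eta,V)=0$. If it has rank $n$, the \emph{period pairing}
\begin{equation}\label{eq:period}
H^n(\Ga_\eta,V)\times (V^*)^{\Ga_\eta}\longrightarrow\R,\qquad ([\omega],\lambda)\longmapsto\int_F\lambda(\omega),
\end{equation}
is perfect. Here $F\subset\HH$ is a compact fundamental polyhedron for $\Ga_\eta$.

\subsection{The lowest weight space}
The space $V$ is a direct sum of weight spaces $V_j$, on which $a_t$ acts by $t^j$. For instance $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\n=\g_1$ is the Lie algebra of the translations. Since $\n$ raises weights, $u_xv$ is a polynomial in $x$ for each $v\in V$.

Let $W=V_{-\ell}$ be the lowest weight space. It is stable under $\g_{-1}\oplus\g_0$, so irreducibility and the Poincar\'e--Birkhoff--Witt theorem give $V=U(\n)W$. Therefore
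\begin{equation}\label{eq:split}
V=W\oplus\n V,
\end{equation}
and both summands are stable under $\SO(n)$. For $V=\R$ we have $\ell=0$. For $V=\g$ we have $\ell=1$ and $\dim W=n$. In fact $\ell>0$ for every nontrivial $V$, since the simple algebra $\g$ then acts faithfully and with trace zero.

\section{Construction of closed forms from a cusp}\label{sec:forms}

From now on $\Ga_\xi$ is a parabolic subgroup of rank $n$, coordinates are chosen so that $\xi=\infty$, and $L<\SO(n)$ is the finite group of rotational parts of $\Ga_\xi$. For $v\in W$ put
\[
\phi_v=(u_xv)\,dx_1\wedge\dots\wedge dx_n .
\]
The coefficient is a polynomial in $x$ and does not involve $y$. Thus $\phi_v$ is a smooth closed form on the whole of $\R^{n+1}$. From $a_t^{-1}u_{tx}=u_xa_t^{-1}$ and $m^{-1}u_{mx}=u_xm^{-1}$ we read off
\begin{equation}\label{eq:rules}
u_b^*\phi_v=\phi_v,\qquad a_t^*\phi_v=t^{n+\ell}\phi_v,\qquad m^*\phi_v=\phi_{m^{-1}v}.
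\end{equation}
In particular, $\phi_v$ is $\Ga_\xi$-invariant when $v$ lies in the fixed space $W^L$.

\begin{proposition}\label{prop:classes}
The map $v\mapsto[\phi_v]$ is an isomorphism $W^L\to H^n(\Ga_\xi,V)$.
\end{proposition}

\begin{proof}
Let $\lambda\in(V^*)^{\Ga_\xi}$. For each $v\in V$ the polynomial $x\mapsto\lambda(u_xv)$ is constant on a lattice, hence constant. So $(V^*)^{\Ga_\xi}$ consists of the functionals invariant under $L$ and under all translations, that is, of the $L$-invariant functionals vanishing on $\n V$. By \eqref{eq:split} and averaging over $L$, restriction identifies this space with $(W^L)^*$. Moreover, for $v\in W^L$,
\[
\int_F\lambda(\phi_v)=\vol(\Ga_\xi\backslash\R^n)\,\lambda(v).
\]
The claim follows because \eqref{eq:period} is perfect.
\end{proof}

\section{Construction of the Eisenstein series}\label{sec:series}

Given $\alpha\in H^n(\Ga_\xi,V)$, let $\phi=\phi_v$, with $v\in W^L$, be its representative from Proposition \ref{prop:classes}. The \emph{Eisenstein series} of $\alpha$ is
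\begin{equation}\label{eq:E}
E(\alpha)=\sum_{\ga\in\Ga_\xi\backslash\Ga}\ga^*\phi .
\end{equation}

\begin{proposition}\label{prop:convergence}
If $P(n+\ell)<\infty$, then \eqref{eq:E} and all its termwise derivatives converge absolutely and uniformly on compact sets. Hence $E(\alpha)$ is a smooth, closed, $\Ga$-invariant form.
\end{proposition}

\begin{proof}
Write $\ga o=(x_\ga,y_\ga)$, so that $\ga=u_{x_\ga}a_{y_\ga}k_\ga$ with $k_\ga\in K$. By \eqref{eq:rules},
\[
\ga^*\phi=y_\ga^{\,n+\ell}\,k_\ga^*\phi .
\]
On a compact set, $k^*\phi$ and each of its derivatives are bounded uniformly in $k\in K$. So it suffices to show that $\sum_{\Ga_\xi\backslash\Ga} y_\ga^{\,n+\ell}<\infty$.

As $\Ga_\xi$ is cocompact on $\R^n$, we can choose coset representatives with $x_\ga$ bounded. The heights $y_\ga$ are bounded too, since a fixed nontrivial translation $u_b\in\Ga_\xi$ gives $\varepsilon\leq d(\ga o,u_b\ga o)\leq |b|/y_\ga$. Thus, for a constant $C$,
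\[
e^{d(o,\ga o)}\leq 2\cosh d(o,\ga o)=\frac{1+|x_\ga|^2+y_\ga^2}{y_\ga}\leq\frac{C}{y_\ga},
\]
and $\sum_{\Ga_\xi\backslash\Ga} y_\ga^{\,n+\ell}\leq C^{n+\ell}P(n+\ell)$.
\end{proof}

\begin{remark}
The form $\phi_{\xi,s}$ summed in \cite{LW} is translation invariant, is multiplied by $t^{s/2}$ under $a_t$, and equals $v\,dx_1\wedge\dots\wedge dx_n$ at $o$. These properties determine it, so by \eqref{eq:rules} it is $\phi_v$ when $s=2(n+\ell)$. Hence \eqref{eq:E} is the series of \cite{LW}, taken at $s=2n$ for $V=\R$ and at $s=2n+2$ for $V=\g$.
\end{remark}

\section{Cohomology classes restricted to cusps}\label{sec:periods}

\begin{lemma}\label{lem:sphere}
Let $\HH$ be a horosphere centered at $\eta$, and let $g\in G$ satisfy $g\eta\neq\infty$. Then $g^*\phi$ is absolutely integrable on $\HH$, and $\int_\HH g^*\phi=0$.
\end{lemma}

\begin{proof}
The horosphere $g\HH$ is the boundary of a closed Euclidean ball $B\subset\R^{n+1}$, with the point $g\eta$ removed. The form $\phi$ is smooth on $\R^{n+1}$, so it is absolutely integrable on $\partial B$. By Stokes' theorem,
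\[
g\cdot\int_\HH g^*\phi=\pm\int_{\partial B}\phi=\pm\int_B d\phi=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:restriction}
Suppose that $P(n+\ell)<\infty$, and let $\Ga_\eta$ be a parabolic subgroup. The restriction of $[E(\alpha)]$ to $\Ga_\eta$ is $\alpha$ if $\eta=\xi$, and is $0$ if $\eta\notin\Ga\xi$.
\end{proposition}

\begin{proof}
We may assume that $\Ga_\eta$ has rank $n$, since otherwise $H^n(\Ga_\eta,V)=0$. Take $\HH$, $F$ and $\lambda\in(V^*)^{\Ga_\eta}$ as in \eqref{eq:period}. By Proposition \ref{prop:convergence},
\[
\int_F\lambda(E(\alpha))=\sum_{\ga\in\Ga_\xi\backslash\Ga}\int_F\lambda(\ga^*\phi),
\]
and the sum converges absolutely. Group its terms into orbits under right multiplication by $\Ga_\eta$.

Suppose that $\ga\eta\neq\xi$. Then the cosets $\Ga_\xi\ga h$, for $h\in\Ga_\eta$, are distinct. Indeed, $\ga h\ga^{-1}$ fixes the point $\ga\eta\in\R^n$, and $\Ga_\xi$ acts freely on $\R^n$, so $\ga h\ga^{-1}\in\Ga_\xi$ only for $h=1$. Since $\Ga_\eta$ preserves $\lambda$ and the orientation of $\HH$, this orbit contributes
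\[
\sum_{h\in\Ga_\eta}\int_F\lambda(h^*\ga^*\phi)
=\sum_{h\in\Ga_\eta}\int_{hF}\lambda(\ga^*\phi)
=\lambda\Big(\int_\HH\ga^*\phi\Big)=0
\]
by Lemma \ref{lem:sphere}.

Only the cosets with $\ga\eta=\xi$ remain. If $\eta\notin\Ga\xi$ there are none, and every period of $E(\alpha)$ vanishes. If $\eta=\xi$ there is just the trivial coset, and $E(\alpha)$ has the same periods as $\phi$. As \eqref{eq:period} is perfect, the proof is complete.
\end{proof}

\subsection*{Proof of Theorems \ref{thm:trivial} and \ref{thm:twisted}}
In Theorem \ref{thm:trivial} we have $\ell=0$, and either hypothesis gives $P(n)<\infty$, because $\delta(\Ga)\leq n$. In Theorem \ref{thm:twisted} we have $\ell>0$, so $P(n+\ell)<\infty$ for every $\Ga$. In both cases Propositions \ref{prop:convergence} and \ref{prop:restriction} give a closed form satisfying (1) and (2).

When $V=\R$, the hyperbolic Hodge star of $\phi$ is $\pm v\,y^{n-1}dy$, which is closed. So $\phi$ and its isometric translates are coclosed. By termwise differentiation, so is $E(\alpha)$.\qed

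\subsection*{Proof of Corollary \ref{cor:count}}
The group of a toric cusp centralizes its lattice of translations, so $L$ is trivial. By Proposition \ref{prop:classes}, its $n$-th cohomology with adjoint coefficients has dimension $\dim W=n$. Choose a basis at each toric cusp. The Eisenstein classes of all these basis elements are linearly independent, as one sees by restricting a linear relation to each cusp in turn and using Theorem \ref{thm:twisted}.\qed

\section{Further discussion}\label{sec:further}

\subsection*{Intertwining operators}
On the way to their theorems, Liu and Wang describe the whole constant term of the series, for general $s$ and including the components that involve $dy$ \cite[Theorem 5.3]{LW}. We do not recover that formula. Cohomology sees only the periods of the constant term at the value of $s$ where the form is closed, and Lemma \ref{lem:sphere} explains why the intertwining term adds nothing to them.

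\subsection*{Reducible coefficients}
Finite dimensional representations of $G$ are completely reducible. So Theorem \ref{thm:twisted} extends, one summand at a time, to any such representation without nonzero $G$-fixed vectors. When $P(n)<\infty$ it extends to all of them.

\subsection*{Lower degrees and ranks}
We used degree $n$ in order to integrate over an entire horosphere, which bounds a ball. We used full rank for the period pairing, and to bound $x_\ga$ in Proposition \ref{prop:convergence}. The questions raised in \cite[Section 7]{LW} about lower degrees and cusps of lower rank are not addressed by this argument.

\end{document}
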